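# A short proof for fully dynamic Multiple Knapsack

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle, Megow, Nölke, Simon and Wiese showed that a $(1-\varepsilon)$-approximate solution to Multiple Knapsack can be maintained with polylogarithmic worst-case update time. We give a short, self-contained proof with better update and query times. It uses one rounding grid, one enumeration and one linear program, and it calls no other approximation scheme.

## 1. Introduction

In Multiple Knapsack there are $n$ items with positive integer sizes and values, and $m$ knapsacks with positive integer capacities. A *packing* assigns some of the items to knapsacks without exceeding any capacity. Let $\mathrm{OPT}$ be the largest total value of a packing, $v_{\max}$ the largest item value, and $S_{\max}$ the largest capacity.

In the fully dynamic problem, an update inserts or deletes an item or a knapsack. The maintained packing $P$ is implicit. One may query the knapsack of a given item (if it is packed), the value of $P$, or all of $P$. Answers must be consistent between updates.

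As in [1], elementary arithmetic operations take unit time, and we assume $m\le n$, since only the $n$ largest knapsacks matter. Logarithms in running times are taken to be at least 2.

**Previous results.** The main theorem of Eberle et al. [1] maintains a $(1-\varepsilon)$-approximate packing with update time

$$2^{f(1/\varepsilon)}\big(\varepsilon^{-1}\log n\,\log v_{\max}\big)^{O(1/\varepsilon)}(\log S_{\max})^{O(1)}+O(\varepsilon^{-1}\log \bar v\,\log n).$$

Here $f$ is quasi-linear and $\bar v$ is a bound on the values that is known in advance. Item queries take time $O(\varepsilon^{-2}\log n)$, value queries take $O(1)$, and listing $P$ takes $O(\varepsilon^{-6}|P|\log^4 n)$.

Their proof splits the knapsacks into three groups and develops two separate dynamic algorithms. One uses resource augmentation, and the other calls Jansen's approximation scheme [4] as a black box. The two are coupled through a virtual knapsack and bundles of items. Queries are answered by pointers and caches that change with each query. I know of no other proof of the theorem. Later dynamic algorithms treat a single knapsack [6] and geometric knapsack [7].

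For the static problem, Chekuri and Khanna [2] gave the first approximation scheme for arbitrary capacities. Jansen [3, 4] reduced the running time to $2^{O(\varepsilon^{-1}\log^4(1/\varepsilon))}+|I|^{O(1)}$, where $|I|$ is the input length. This is still reported as the best known bound in [5].

**What is new.** The main contribution is a short proof of the following theorem, which contains the main theorem of [1].

> **Theorem 1.** For $0<\varepsilon\le 1/2$, a deterministic data structure maintains a packing $P$ of value at least $(1-\varepsilon)\mathrm{OPT}$ under insertions and deletions of items and knapsacks, with worst-case update time
> $$2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}\,(\log n)^{O(1/\varepsilon)}\,(\log v_{\max}+\log S_{\max})^{O(1)}.$$
> Item queries take time $O(\log n)$, value queries take time $O(1)$, and $P$ can be listed in time $O(\log n)$ per item.

No bound $\bar v$ is needed, and queries do not modify the data structure. The theorem also improves $\log^4$ to $\log^2$ in the static running time (Corollary 6).

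Besides balanced search trees, we use one outside result: an optimal vertex of a feasible linear program with integer data and a bounded feasible region can be found in time polynomial in its encoding length [10].

**The idea.** Let $k=\Theta(1/\varepsilon)$. After rounding, about $b/k$ knapsacks around the $b$-th largest have equal capacity. But only $O(k^2\log^2 b)$ item types are worth more than $\mathrm{OPT}/b^4$. For $b\ge k^8$ these knapsacks far outnumber these types, so the corresponding LP variables can simply be rounded up.

In these knapsacks, all less valuable items can be treated as pure volume, whatever their size. This loses one item per knapsack, and the losses form a convergent series.

What remains is to place $k^{O(1)}$ valuable items in the $O(k^8)$ largest knapsacks. These numbers do not depend on $n$, so enumeration suffices.

**Credit.** Shifting, linear grouping and the rounding of configuration LPs come from bin packing [8]. Taking the smallest items of each value class is from [2]. Our item types are a streamlined form of the oblivious linear grouping of [1]. Growing blocks of equal knapsacks, with two constraints per block, are due to Fairstein et al. [9]. Guessing the valuable items in the largest knapsacks and leaving the rest to an LP is the plan of Jansen's schemes [3, 4].

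The simplification comes from letting the value threshold depend on the block. A single LP vertex is then sparse enough in every block at once.

## 2. Compressing the instance

Put $k=\lceil 18/\varepsilon\rceil$ and $\delta=1/k$. After each update we compute a packing from scratch. We try every power of two $V$ in $[1,2nv_{\max}]$ and keep the best packing found.

Call $V$ *correct* if $\mathrm{OPT}\le V\le 2\,\mathrm{OPT}$. A correct $V$ exists unless $\mathrm{OPT}=0$, in which case every packing is optimal. Feasibility and running time will not depend on $V$ being correct.

**The grid.** Partition the positive integers into consecutive *cells*, where the cell that starts at $a$ ends at $a+\lfloor\delta a\rfloor$. Write $e(i)$ for the end of the cell containing $i$. Then

$$e(i)\le i+\lfloor \delta i\rfloor. \tag{1}$$

Consecutive cell starts have ratio greater than $1+\delta$, and $(1+\delta)^k\ge2$. Hence

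$$\text{every range } [x,2x] \text{ contains at most } k \text{ cell starts.} \tag{2}$$

We apply this grid to values, to item ranks and to knapsack ranks.

**The compressed instance.**

* *Values.* Round each value down to the start of its cell. Discard the items whose rounded value is below $\delta V/n$.
* *Sizes.* For each remaining value $v$, number its items $1,2,\dots$ by nondecreasing size, and keep those numbered at most $V/v$. Each cell whose numbers all belong to kept items defines a *type*. The type consists of these items, with their sizes raised to that of the last one. Discard all other items, and all types of size above $S_{\max}$.
* *Capacities.* Sort the capacities as $S_1\ge\dots\ge S_m$, and add dummy knapsacks with $S_i=0$ for $i>m$. Lower the capacity of knapsack $i$ to $S_{e(i)}$.

Type $t$ has $n_t$ items, each of size $s_t$ and value $v_t\le V$. Every packing of the compressed instance is a packing of the original instance, and its true value is at least its compressed value.

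We use the following operation twice. Suppose $p$ packed items are numbered $1,\dots,p$ by nondecreasing size, and let $q=\lfloor\delta p\rfloor$. To *shift* them, unpack the last $q$ and move each item $i\le p-q$ into the place formerly occupied by item $i+q$. The packing stays feasible.

**Lemma 2.** If $V$ is correct, the compressed instance has a packing of value at least $\mathrm{OPT}-4\delta V$.

*Proof.* Start from an optimal packing. Rounding the values loses at most $\delta V$, and so does discarding the items of value below $\delta V/n$.

Suppose $p$ items of rounded value $v$ are packed. Then $p\le V/v$, and by exchanging items we may assume they are the first $p$ of that value. Shift them. By (1), each surviving item $i$ satisfies $e(i)\le i+q\le p$. So its cell consists of kept items, and its raised size fits in its new place. In particular, its type is not discarded. Over all $v$, this loses at most $\delta V$.

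Finally, split the knapsack indices into residue classes modulo $k$. Empty the class whose contents have the least value, losing at most $\delta V$. Close the gaps by moving the contents of the other knapsacks, in order, to knapsacks $1,2,\dots$. The contents of knapsack $i$ move to some $i'\le i-\lfloor\delta i\rfloor$. By (1), $e(i')\le i$, so they fit in the capacity $S_{e(i')}\ge S_i$. ∎

Sections 3–5 concern only the compressed instance.

## 3. Dear and cheap types

The knapsacks $1,\dots,e(k^8)$ form block $0$, the *head*. The later cells contained in $[1,m]$ form blocks $1,\dots,G$, where $G=O(k\log n)$ by (2). All other knapsacks have capacity $0$ and are ignored.

Let block $g$ have $m_g$ knapsacks and last index $b_g$. The $b_g$ are distinct and at least $k^8$, and $b_0\le 2k^8$. For $g\ge1$, the knapsacks of block $g$ have a common capacity $C_g$, and $m_g\ge\delta b_g/2$.

Type $t$ has *level* $j\ge1$ if $V/2^j<v_t\le V/2^{j-1}$. Put

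$$L_g=\lceil4\log_2 b_g\rceil .$$

A type is *dear* for block $g$ if its level is at most $L_g$. Otherwise it is *cheap* for $g$.

**Lemma 3.**

(a) Level $j$ contains at most $k2^j$ items and at most $k^2j$ types. The total number of types is $T=O(k^2\log^2(kn))$.

(b) For $g\ge1$, at most $\delta m_g-2$ types are dear for $g$.

(c) For $g\ge0$, the sum of $v_t$ over the types $t$ that are cheap for $g$ is at most $V/b_g^3$.

*Proof.* By (2), level $j$ contains at most $k$ rounded values. Each has fewer than $2^j$ kept items, which form at most $kj$ types, again by (2). No level exceeds $1+\log_2(kn)$. This proves (a).

Write $b=b_g$ and $L=L_g$. Since $b\ge k^8\ge2^{32}$, we have $k^4\le\sqrt b$ and $2(4\log_2b+3)^2\le\sqrt b$. Hence

$$2k^4(L+2)^2\le b .$$

There are at most $k^2L^2$ dear types, and $k^2L^2+2\le b/(2k^2)\le\delta m_g$. This proves (b). The sum in (c) is at most

$$\sum_{j>L}k^2j\,\frac{2V}{2^j}=\frac{2k^2(L+2)V}{2^L}\le\frac{bV}{b^4}. \qquad ∎$$

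## 4. Enumerating the dear items in the head

Let $H$ be the set of items whose types are dear for the head. Since $L_0=O(\log k)$, Lemma 3(a) gives $|H|=k^{O(1)}$.

**Lemma 4.** In time $2^{O(k\log^2k)}$ we can list packings of subsets of $H$ into the head, with the following property. For every packing $Q$ there is a packing $Q'$ of value at least $(1-2\delta)v(Q)$ such that the items of $H$ that $Q'$ puts in the head are exactly the items of some listed packing.

*Proof.* Order $H$ by level, and within each level by nondecreasing size. Enumerate all families of $d\le kL_0$ disjoint intervals $I_1,\dots,I_d$ of this order, including the empty family. Let $\sigma_h$ be the largest size in $I_h$.

For each family, find all integer vectors $(a_1,\dots,a_d)$ with $0\le a_h\le|I_h|$ such that the head can simultaneously hold $a_h$ objects of size $\sigma_h$ for every $h$. Dynamic programming finds these vectors together with their arrangements: a vector fits in the first $i$ knapsacks exactly when it is the sum of a vector that fits in the first $i-1$ and a vector that fits in knapsack $i$.

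For each vector found, replace the objects by the $a_h$ most valuable items of each $I_h$, breaking ties by the order of $H$. List the resulting packing. The number of families and the time per family are both $k^{O(kL_0)}=2^{O(k\log^2k)}$.

Now let $Q$ be given. In each level $j\le L_0$, number the $p$ items packed by $Q$ in the order of $H$, and shift them. Values within a level differ by a factor of at most 2, so all these shifts together lose at most $2\delta\,v(Q)$.

Cut the survivors of each level into consecutive groups of $q+1$ items, where $q=\lfloor\delta p\rfloor$ and the last group may be shorter. Since $q+1>p/k$, there are at most $k$ groups per level. Let $I_h$ be the interval of $H$ from the first to the last member of group $h$. These intervals form one of the enumerated families.

If survivor $i$ belongs to group $h$, the last member of that group has number at most $i+q$. So the place now occupied by $i$ has size at least $\sigma_h$, and it can hold any item of $I_h$. Refill the places of group $h$ with the items of $I_h$ in order of decreasing value, with ties broken as above, serving the places in the head first. This does not decrease the value. Call the result $Q'$.

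If $a_h$ places of group $h$ lie in the head, then $(a_h)_h$ is one of the vectors found. Its listed packing has the required items. ∎

The listed packing may arrange its items differently from $Q'$. This does not matter, because the linear program below sees only which items are used and how much total space is left.

## 5. The linear program

Fix a listed packing $A$, and let $A_t$ be its number of items of type $t$.

For $g\ge1$, a type is *big* for $g$ if it is dear for $g$ and $s_t>\delta C_g$. Otherwise it is *fluid* for $g$. A *configuration* $c$ for $g$ is a multiset of big types, with $c_t$ copies of type $t$, whose total size $s(c)$ is at most $C_g$. It has fewer than $k$ elements, so each block has at most $(T+1)^k$ configurations.

The head has no configurations, and its fluid types are its cheap types. Let $W_0$ be the total space that $A$ leaves free in the head, and let $W_g=m_gC_g$ for $g\ge1$.

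There is a variable $y_{gc}\ge0$ for each configuration $c$ for $g$, and a variable $z_{gt}\ge0$ for each type $t$ that is fluid for $g$. Abbreviate

$$x_t=A_t+\sum_{g,c}c_t\,y_{gc}+\sum_g z_{gt}.$$

The program $\mathrm{LP}(A)$ is

$$
\begin{aligned}
\text{maximize}\quad &\textstyle\sum_t v_tx_t\\
\text{subject to}\quad & x_t\le n_t &&\text{for all } t,\\
&\textstyle\sum_c y_{gc}\le m_g &&\text{for } g\ge1,\\
&\textstyle\sum_c s(c)\,y_{gc}+\sum_t s_tz_{gt}\le W_g &&\text{for } g\ge0 .
\end{aligned}
$$

Its feasible region is bounded and contains $y=z=0$.

Suppose the items of $H$ that a packing $Q'$ puts in the head are exactly those of $A$. Counting the configurations and fluid items of $Q'$ in each block gives a feasible solution of value $v(Q')$. So by Lemmas 2 and 4, if $V$ is correct, some listed $A$ satisfies

$$\max \mathrm{LP}(A)\ \ge\ (1-2\delta)(\mathrm{OPT}-4\delta V)\ \ge\ \mathrm{OPT}-6\delta V. \tag{3}$$

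**Lemma 5.** A vertex of $\mathrm{LP}(A)$ of value $X$ can be rounded to a packing of value at least $(1-2\delta)X-\delta V$.

*Proof.* We first pack *slots*, where a slot of type $t$ is a reserved space of size $s_t$. The items of $A$ give the initial slots in the head.

*Step 1: round the variables.* Call a variable $z_{gt}$ cheap if $t$ is cheap for $g$, and call all other variables dear. The head has no dear variables.

For $g\ge1$, the columns of the dear variables of block $g$ vanish outside the two rows of block $g$ and the rows of the types dear for $g$. By Lemma 3(b), these are at most $\delta m_g$ rows. At a vertex, the columns of the positive variables are linearly independent, since a dependence would allow a feasible perturbation in both directions. Therefore *at most $\delta m_g$ dear variables of block $g$ are positive*.

Multiply all variables by $1-2\delta$. Then round the dear ones up and the cheap ones down. The resulting integers say how many copies of each configuration, and how many fluid slots of each type, each block receives.

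Rounding up one variable of block $g$ adds at most one configuration and at most $C_g$ volume. So block $g\ge1$ receives at most $(1-\delta)m_g$ configurations, and its configurations and fluid slots have total volume at most $(1-\delta)m_gC_g$. The fluid slots of the head have volume at most $W_0$.

*Step 2: place the slots.* In each block, put each configuration in its own knapsack. Then add the fluid slots, type by type, by Next Fit, starting with the first knapsack of the block:

> If the next slot fits in the current knapsack, place it there. Otherwise close the knapsack and move to the next one, discarding the slot if it is cheap for this block.

We claim that the knapsacks of a block are never all closed.

* In the head, all fluid slots are cheap. The fluid slots placed in a closed knapsack, together with the slot discarded there, exceed the space that $A$ left in it. Closing all knapsacks would therefore require fluid volume above $W_0$.
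* In block $g\ge1$, consider a closed knapsack. Either its load plus its discarded slot exceeds $C_g$, or it rejected a slot of size at most $\delta C_g$ and its load exceeds $(1-\delta)C_g$. Closing all knapsacks would therefore require volume above $(1-\delta)m_gC_g$.

Both cases contradict Step 1. So all slots are placed, except for at most one cheap slot per knapsack.

*Step 3: fill the slots.* For each type, put its items in its slots until the items or the slots run out. This gives a feasible packing.

Let $\ell_t$ be the number of blocks for which $t$ is cheap, plus the number of discarded slots of type $t$. At least $(1-2\delta)x_t-\ell_t$ slots of type $t$ were placed. This quantity is at most $n_t$, so at least this many items of type $t$ are packed. By Lemma 3(c) and $m_g\le b_g$,

$$\sum_t v_t\ell_t\ \le\ \sum_{g\ge0}(1+m_g)\frac{V}{b_g^3}\ \le\ 2V\sum_{b\ge k^8}\frac1{b^2}\ \le\ \delta V. \qquad ∎$$

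## 6. Proof of Theorem 1

**Algorithm.** After an update, for every $V$ and every packing $A$ listed by Lemma 4, compute an optimal vertex of $\mathrm{LP}(A)$ and round it by Lemma 5. Keep the packing of largest true value.

By (3) and Lemma 5, applied to a correct $V$, this value is at least

$$(1-2\delta)(\mathrm{OPT}-6\delta V)-\delta V\ \ge\ \mathrm{OPT}-9\delta V\ \ge\ (1-\varepsilon)\mathrm{OPT}.$$

It remains to carry this out without looking at all the items.

**Trees.** Keep the items in a balanced search tree ordered by (rounded value, size, identifier), with subtree counts and subtree sums of true values. This order does not depend on $V$. Keep the knapsacks in a tree with subtree counts, ordered by decreasing capacity. Further trees map identifiers to keys. Insertion, deletion, search, rank, selection and range sums take $O(\log n)$ worst-case time.

The cells we need can be listed in time $O(k\log(knv_{\max}))$. This list also gives the rounded value of a new item. Each type is a range of consecutive positions in the item tree. So the compressed instance can be read off with $O(1)$ tree operations per rounded value, type, block and head knapsack.

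**Rounding in batches.** We store the slots as *records* $(t,i,q,r)$. Such a record gives $r$ slots of type $t$ to each of the knapsacks $i,\dots,i+q-1$.

A vertex has at most $T+2G+1$ positive variables. Put equal configurations in consecutive knapsacks. Before Next Fit starts, the knapsacks then form $O(k^8+T+G)$ runs, each with a common capacity and common contents.

During Next Fit, as long as neither the run nor the type changes, every newly opened knapsack receives the same number of slots and discards the same number. One division therefore handles the whole stretch and produces at most one record. So Next Fit takes $O(1)$ steps per run and per pair (block, type). In total, we create $(k\log n)^{O(1)}$ records in $(k\log n)^{O(1)}$ time.

To fill the slots, give each record $(t,i,q,r)$ the next $qr$ items of type $t$, or all that remain if there are fewer. These items occupy a range $[p,p']$ of positions in the item tree. The item at position $u\in[p,p']$ goes to knapsack

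$$i+\lfloor (u-p)/r\rfloor . \tag{4}$$

The true value of the packing is found with one range sum per record. For the best packing, we store this value and a sorted array of the nonempty ranges with their records. The ranges are disjoint, so there are at most $n$ of them.

**Queries.** For an item query, compute the item's position $u$ and locate it in the array by binary search. If no range contains $u$, the item is not packed. Otherwise, select the knapsack of rank (4). This takes $O(\log n)$ time.

A value query returns the stored value. To list $P$, go through the ranges, spending $O(\log n)$ time per item. All answers describe the same packing.

**Update time.** There are $O(\log(nv_{\max}))$ choices of $V$, and $2^{O(k\log^2k)}$ choices of $A$ for each. Each LP has $T+2G+1$ rows and $(k\log n)^{O(k)}$ columns. Its entries are integers of $O(\log(knv_{\max}S_{\max}))$ bits. It is therefore built, solved and rounded in time

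$$(k\log n)^{O(k)}(\log v_{\max}+\log S_{\max})^{O(1)}.$$

Multiplying these bounds gives the claimed update time. ∎

*Remark.* If $m>n$, run the algorithm on the $n$ largest knapsacks. In an AVL tree with a pointer to its first element, the element of rank $i\le n$ can be selected in $O(\log n)$ time. The only extra cost is then $O(\log m)$ for inserting or deleting a knapsack.

## 7. A static consequence

**Corollary 6.** Multiple Knapsack has a deterministic $(1-\varepsilon)$-approximation algorithm with running time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}+|I|^{O(1)}$.

*Proof.* Insert all items and knapsacks, and list the packing. The exponential series gives $(\ln n)^d\le d!\,n$, so $(\log n)^{O(k)}\le k^{O(k)}n$. The total time is therefore $2^{O(k\log^2k)}\cdot|I|^{O(1)}$. Now apply $\alpha\beta\le\alpha^2+\beta^2$. ∎

Jansen [4] obtained this bound conditionally, assuming the modified round-up property for bin packing with different bin sizes.
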